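\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Prescribing Weak Gradients]{Prescribing the $p$-Weak Gradient for every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a weighted Lebesgue measure on $\R^n$, the $p$-weak gradient of a Lipschitz function is the length of the projection of its gradient onto a distribution of subspaces $V_p$. We determine all families $(V_p)_{p>1}$ which occur on the line and in the plane. In every dimension we realize each increasing family spanned by $BV$ vector fields, involutive or not, by a bounded doubling weight which is $A_p$ in the largest possible range. We also determine, in every dimension, all distributions which can occur at a critical exponent separating the trivial gradient from the full gradient.
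\end{abstract}
\maketitle

\section{Introduction}

Sobolev calculus on a metric measure space is built on the $p$-weak gradient $|\nabla f|_{\mu,p}$. This object does not depend on $p$ in the range of exponents where a doubling measure supports a Poincar\'e inequality \cite{Che99}, nor under suitable interpolation hypotheses \cite{GN22}. Di Marino and Speight \cite{DS15} proved that in general it does. Given $p_*>1$, they constructed a bounded weight on $\R^n$ which is $A_p$ for $p>p_*$ and for which all $p$-weak gradients vanish when $p\le p_*$.

For a weighted Lebesgue measure on $\R^n$, the $p$-weak gradient is obtained by projecting the ordinary gradient onto a distribution of subspaces. This distribution goes back to \cite{BBS97}; its relation to weak gradients was established in \cite{LPR21} for $p=2$ and in \cite{PR23} for all $p>1$, and \cite{ES24} gives a metric counterpart. In the example of \cite{DS15} it jumps from $\{0\}$ to $\R^n$, and products of such examples give constant flags of coordinate subspaces. We study the inverse problem: which families of distributions, indexed by $p$, come from a weight?

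A \emph{weight} is a locally integrable Borel function which is positive almost everywhere. A \emph{distribution} is a Borel map $V$ from $\R^n$ to the linear subspaces of $\R^n$, considered up to null sets; its dimension may vary. We write $\pi_V$ for the orthogonal projection onto $V$. We say $V$ is \emph{spanned} by a class of vector fields if $V(x)=\spn\{b_i(x)\colon i\in\mathbb N\}$ almost everywhere for some fields $b_i$ in that class. Let $\cN$ be the space of compactly supported $b\in L^1(\R^n;\R^n)$ whose divergence is a finite measure, with total variation $\|\dv b\|$. A family $(V_p)_{1<p<\infty}$ is \emph{admissible} if each $V_p$ is spanned by $\cN$ and $V_p\subset V_s$ almost everywhere whenever $p<s$. We write $p'=p/(p-1)$ and
\[p_*=\inf\{p>1\colon V_p=\R^n\text{ almost everywhere}\}\in[1,\infty].\]

\begin{theorem}\label{main}
Let $(V_p)_{1<p<\infty}$ be an admissible family on $\R^n$. Suppose one of the following holds:
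\begin{itemize}
\item[(A)] $n\le2$.
\item[(B)] Each $V_p$ is spanned by vector fields of locally bounded variation.
\item[(C)] $V_p=\{0\}$ for $p<p_*$.
\end{itemize}
Then there is a weight $w$ such that, with $\mu=w\mathcal L^n$, for every $p>1$ and every Lipschitz function $f$,
\begin{equation}\label{formula}
|\nabla f|_{\mu,p}=|\pi_{V_p}\nabla f|\quad\text{almost everywhere,}
\end{equation}
and $p$-almost every curve is tangent to $V_p$.

If in addition each $V_p$ is spanned by $\cN\cap L^{p'}$, which is automatic in case \textup{(B)}, then we can also arrange that:
\begin{itemize}
\item $w\le1$ and $\mu$ is doubling.
\item $w$ is a Muckenhoupt $A_p$-weight for every $p>p_*$.
\end{itemize}
\end{theorem}

We will see below that \eqref{formula} forces admissibility, that a bounded weight forces the $L^{p'}$ condition, and that the range $p>p_*$ cannot be enlarged. Thus \emph{case \textup{(A)} describes completely how the weak gradient can depend on $p$ on the line and in the plane}, both for arbitrary weights and for bounded doubling weights. On the line the admissible families correspond, up to null sets, to increasing families of open sets, so we obtain a converse to \cite[Theorem 2]{DS15}.

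Case (C) shows, in every dimension, that a distribution describes the $p$-weak gradient of some weight, for a given $p$, if and only if it is spanned by $\cN$. The main theorem of \cite{DS15} is the special case $V_{p_*}=\{0\}$. A condition of this kind appears in \cite[Section 4]{ABM25}, where it is shown to imply closability of a directional derivative for a given measure.

In case (B) the only requirement for admissibility is monotonicity. In particular there is no Frobenius condition. For instance, take the Heisenberg fields $X=\partial_1$ and $Y=\partial_2+x_1\partial_3$ on $\R^3$. A single Muckenhoupt weight then gives $V_p=\{0\}$ for $p<2$, $V_p=\spn\{X\}$ for $2\le p\le3$, $V_p=\spn\{X,Y\}$ for $3<p<4$, and $V_p=\R^3$ for $p\ge4$. We do not know whether every admissible family occurs when $n\ge3$; see Remark \ref{open}.

Let us recall the definitions and reduce Theorem \ref{main} to a statement about vector fields. Curves are absolutely continuous and defined on compact intervals. A curve $\gamma$ is tangent to $V$ if $\dot\gamma(t)\in V(\gamma(t))$ for almost every $t$. For basic facts on the modulus we refer to \cite{HKST15}.

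\begin{definition}
The $p$-modulus of a family of curves is the infimum of $\int\rho^p\dd\mu$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\ge1$ on the family. A property holds for $p$-almost every curve if it fails only on a family of modulus zero. A non negative Borel function $g\in L^p_{\mathrm{loc}}(\mu)$ is a $p$-upper gradient of $f$ if, for $p$-almost every $\gamma$, the values of $f$ at the end points of $\gamma$ differ by at most $\int_\gamma g$. The $p$-weak gradient $|\nabla f|_{\mu,p}$ is the least such $g$, up to $\mu$-null sets.
\end{definition}

\begin{definition}
A weight $w$ is doubling if $\int_{2B}w\le C\int_Bw$ for all balls $B$. It is an $A_p$-weight if $\bigl(\fint_Bw\bigr)\bigl(\fint_Bw^{1-p'}\bigr)^{p-1}\le C$ for all balls $B$.
\end{definition}

For a weight $w$ put
\[\|b\|_{p,w}=\Bigl(\int|b|^{p'}w^{1-p'}\Bigr)^{1/p'},\qquad\cN_p(w)=\{b\in\cN\colon\|b\|_{p,w}<\infty\}.\]
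Let $T_p(w)$ be the distribution spanned by a countable dense subset of $\cN_p(w)$. Every field in $\cN_p(w)$ is a section of $T_p(w)$. The next statement is a version of the results of \cite{LPR21}, \cite{PR23}. Since we allow the divergence to be a measure, we include a proof in Section \ref{sec:char}.

\begin{proposition}\label{tangent}
Let $w$ be a weight, $\mu=w\mathcal L^n$ and $p>1$. Then $p$-almost every curve is tangent to $T_p(w)$, and $|\nabla f|_{\mu,p}=|\pi_{T_p(w)}\nabla f|$ almost everywhere for every Lipschitz function $f$.
\end{proposition}

Hence \eqref{formula} is equivalent to $T_p(w)=V_p$. By H\"older's inequality $\cN_p(w)$ increases with $p$, so the family $(T_p(w))_p$ is always admissible. If $w$ is bounded then $\cN_p(w)\subset L^{p'}$. Finally, an $A_p$-weight is an $A_s$-weight for some $s<p$ \cite{HKM93}. Then $\cN_s(w)$ contains all smooth compactly supported fields, so $p>s\ge p_*$. This proves the three necessity claims.

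Here is the idea of the construction. As in \cite{DS15}, we repeatedly lower the weight on very thin sets, and we check the $A_p$ condition separately on small and large balls. Our thin sets surround small pieces of hypersurface, which we call slits. A slit tuned to an exponent $s$ obstructs fields with finite $\|\cdot\|_{s,w}$ norm, but is almost invisible for larger exponents. Slits at infinitely many scales remove their normal direction from $T_s(w)$, much as in the slit carpets of \cite{Mer10}, \cite{Hak17}.

The main difficulty is to keep the directions of $V_p$ for $p\le s$, since there may be no hypersurface tangent to $V_s$. We therefore modify the spanning fields at each stage so that they avoid the new slits, remain tangent to their own distributions, and gain very little divergence. In case (A) we use stream functions. In case (B) we use a second order potential, similar in spirit to Rumin's operator \cite{Rum94}. In case (C) we use Alberti's Lusin theorem for gradients \cite{Alb91}.

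\section{Construction of the weight from slits}\label{sec:con}

Fix a family as in Theorem \ref{main}. If $p_*=1$ we take $w=1$, so assume $p_*>1$. On $\R$ the fields in $\cN$ have bounded variation, so in case (A) we assume $n=2$. Unless stated otherwise, constants $C$ depend only on $n$ and $p_*$.

We use Smirnov's theorem in the following form \cite{Smi94}, \cite{PS13} (see also \cite[Section 4]{ABM25}). For each $b\in\cN$ there is a measure $\Pi$ on curves parametrized by arc length such that
\begin{equation}\label{smirnov}
\int\rho\,|b|\dd x=\int\!\!\int_\gamma\rho\dd\Pi(\gamma)\quad\text{for all Borel }\rho\ge0,
\end{equation}
and $\dot\gamma=(b/|b|)\circ\gamma$ almost everywhere for $\Pi$-almost every $\gamma$.

We work with a class $\cC\subset\cN$ which depends on the case.
\begin{itemize}
\item[(A)] $\cC$ consists of the fields $\chi\nabla^\perp H$, where $H\in W^{1,1}(U)$ and $\chi\in C_c^\infty(U)$ for an open disc $U$, and $\perp$ is rotation by a right angle.
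\item[(B)] $\cC$ consists of the bounded $BV$ fields with compact support.
\item[(C)] $\cC=\cN$.
\end{itemize}

\begin{lemma}\label{stream}
In case \textup{(A)}, the span of any $b\in\cN$ is spanned by fields in $\cC$ whose length is at most $|b|$.
\end{lemma}

\begin{proof}
Let $U$ be an open disc with rational centre and radius. Restrict $\Pi$ to the curves with both end points outside $U$. Their superposition is a field $\lambda_Ub$, with $0\le\lambda_U\le1$, which is divergence free in $U$. So it equals $\nabla^\perp H$ in $U$ for some $H\in W^{1,1}(U)$.

Let $Z$ be the set of $x$ such that $\lambda_U(x)=0$ for all such $U\ni x$. Then $\Pi$-almost every curve has zero length in $Z\cap U$ whenever $U$ misses its end points, and hence has zero length in $Z$. By \eqref{smirnov}, $b=0$ almost everywhere on $Z$. Thus countably many fields $\chi\lambda_Ub$, with $0\le\chi\le1$, suffice.
\end{proof}

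Let $D$ be the countable set of real numbers in $(1,p_*]$ which are rational, or equal to $p_*$, or points of discontinuity of the monotone function
\begin{equation}\label{dimension}
p\mapsto\int\dim V_p(x)\,e^{-|x|}\dd x.
\end{equation}
We choose a weight $W\ge1$ such that $V_p$ is spanned by $\cC\cap\cN_p(W)$ for each $p\in D$. In case (B) take $W=1$, and replace each spanning field $b$ by smooth cut-offs of $b/(1+|b|)$. Under the additional hypothesis of Theorem \ref{main} we again take $W=1$. Otherwise list as $(b_i)$ the spanning fields from $\cN$ for all $p\in D$, and let $W=1+\sum c_i|b_i|$ with $c_i>0$ and $\sum c_i\|b_i\|_{L^1}<\infty$. In case (A) we then apply Lemma \ref{stream}.

For $p\in D$, a \emph{field of level $p$} is a section of $V_p$ belonging to $\cC\cap\cN_p(W)$.

\begin{lemma}\label{profile}
There are continuous even functions $\Phi_\tau\colon\R\to(0,1]$, $0<\tau\le1$, equal to $1$ outside $(-1,1)$ and depending continuously on $\tau$ in the uniform norm, such that $\Phi_1\equiv1$ and:
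\begin{itemize}
\item[(1)] $\int_{-1}^1\Phi_\tau^{1-s'}\to\infty$ as $\tau\to0$, for each $s\in D$.
\item[(2)] $\Phi_\tau$ is doubling, and is $A_p$ for each $p>p_*$, with constants independent of $\tau$.
\item[(3)] If $p_*<\infty$ then $\Phi_\tau$ is non decreasing on $[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p_*<\infty$ let $\Phi_\tau(\lambda)=\min\{1,\max\{\tau,|\lambda|^{p_*-1}\}\}$. The weight $|\lambda|^{p_*-1}$ is $A_p$ for $p>p_*$. Directly from the definition, the $A_p$ constant of a maximum or minimum of two weights is controlled by their constants. Since $A_p$-weights are doubling, (2) follows. The other claims are clear.

If $p_*=\infty$ we use a doubling density which vanishes on a set of positive measure; constructions of this kind are classical, compare \cite{FM74}, \cite{Wik89}. Give $[1/4,1/2)$ the value $1/2$. Divide an interval with value $v$ into four equal parts, with values
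\[v,\quad v+e,\quad v-e,\quad v,\qquad\text{where }e=\tfrac12\min\{v,1-v\},\]
and repeat. This bounded martingale converges almost everywhere to a function $\Phi_0$. Almost every point lies in a middle part infinitely often, so $\Phi_0\in\{0,1\}$ almost everywhere, and $\Phi_0=0$ on half of the interval. Extend $\Phi_0$ evenly, and by $1$ elsewhere.

By induction, the averages of $\Phi_0$ over adjacent $4$-adic intervals of equal length have ratio at most $3$. Hence $\Phi_0\mathcal L^1$ is doubling. Put $\Phi_\tau=\tau+(1-\tau)\Phi_0*\rho_\tau$, where $\rho_\tau$ is a standard even mollifier supported in $(-\tau/4,\tau/4)$. Sums and averages of translates preserve the doubling inequality, which gives (2). Fatou's lemma gives (1).
\end{proof}

Put $a=1/(10n)$. Given a ball $B=B(x_0,r)$ and a unit vector $\omega$, we use coordinates $y=(y',y_n)$ defined by $x=x_0+rOy$, where $O$ is orthogonal and $Oe_n=\omega$. In these coordinates the values of vector fields are rotated but not rescaled.

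\begin{definition}
Let $s\in D$ and $0<\eps\le a$. An $(s,\eps)$-slit in $B$ with normal $\omega$ is given by a thickness $t\in(0,\eps]$ and a function $G\colon\R^n\to\R$ such that $|G(0)|\le\eps$ and $G(y)-y_n$ is $\eps$-Lipschitz. Its region $S$ and its weight $u$ are
\[S=\{d<t\},\qquad u=\Phi_\tau(d/t),\qquad d(y)=\max\{|G(y)|,|y_1|-a,\dots,|y_{n-1}|-a\},\]
where $\tau=\tau(s,t)$ is chosen, using Lemma \ref{profile}, so that
\begin{equation}\label{tuning}
\int_{-t}^t\Phi_\tau(\lambda/t)^{1-s'}\dd\lambda=1.
\end{equation}
\end{definition}

Note that $S\subset\frac12B$ and $u=1$ outside $S$. By Lipschitz extension it is enough to specify $G$ for $|y|<1$.

\begin{lemma}\label{size}
For every $(s,\eps)$-slit and every $p\ge s$,
\[|S|\le Ct|B|,\qquad\int_Su^{1-p'}\le Ct^{(p-s)/(p-1)}|B|.\]
\end{lemma}

\begin{proof}
The map $y\mapsto z=(y',G(y))$ is $2$-bi-Lipschitz. It takes $\{d<\lambda\}$ to a box of volume $2\lambda(2a+2\lambda)^{n-1}$, which has bounded derivative for $\lambda\le a$. This gives the first estimate and, by \eqref{tuning}, the second for $p=s$. For $p>s$ use H\"older's inequality and $(p'-1)/(s'-1)=(s-1)/(p-1)$.
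\end{proof}

A \emph{task} is a triple $(s,A,\omega)$, where $s\in D$, $A$ is a compact set on which $W$ is bounded, and $\omega$ is a continuous unit vector field on $A$ orthogonal to $V_s$. The next proposition is the inductive step. It is proved in Section \ref{sec:step}.

\begin{proposition}\label{step}
Let $b_1,\dots,b_k$ be fields of levels $p_1,\dots,p_k$, let $(s,A,\omega)$ be a task and let $0<\eps\le a$. Then there exist:
\begin{itemize}
\item finitely many disjoint balls $B_l$ with centres $x_l\in A$ and radii less than $\eps$;
\item an $(s,\eps)$-slit in each $B_l$, with normal $\omega(x_l)$, region $S_l$ and weight $u_l$;
\item fields $\tilde b_1,\dots,\tilde b_k$ of levels $p_1,\dots,p_k$;
\end{itemize}
such that, writing $S=\bigcup S_l$ and $u=\prod u_l$, for all $l$ and $j$ we have
\begin{itemize}
\item[(i)] $|A\setminus\bigcup3B_l|<\eps$;
\item[(ii)] $\int_{S_l}Wu_l^{1-s'}\le CW(x_l)|B_l|$;
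\item[(iii)] $\|\tilde b_j-b_j\|_{p_j,W}+\|\dv(\tilde b_j-b_j)\|<\eps$;
\item[(iv)] $\|\one_S\tilde b_j\|_{p_j,uW}<\eps$.
\end{itemize}
\end{proposition}

Apply Lusin's theorem to the normalizations of the fields $\pi_{V_s^\perp}e_i$, on the sets where they do not vanish. We obtain countably many tasks such that, for each $s\in D$ and almost every $x$, the vectors $\omega(x)$ from the tasks $(s,A,\omega)$ with $x\in A$ span $V_s(x)^\perp$. List these tasks in a sequence, each infinitely often. For every $p\in D$ choose countably many fields of level $p$ which span $V_p$. List these too, each infinitely often, as fields $b_j$ of levels $p_j$, $j\ge1$. Put $b_j^{j-1}=b_j$ and $w_0=1$.

Suppose $w_{m-1}$ has been defined and is continuous, positive, at most $1$, and equal to $1$ outside a compact set. Let $\kappa_m=\min w_{m-1}$. Choose $R_m>0$ so that $w_{m-1}$ varies by a factor of at most $2$ on every ball of radius $2R_m$. Let
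\begin{equation}\label{epsm}
\eps_m=\min\{R_m,\;c_0(\kappa_m/2)^m\},
\end{equation}
where $c_0=c_0(n,p_*)\le a$ is a small constant fixed in Section \ref{sec:Ap}. Apply Proposition \ref{step} to $b_1^{m-1},\dots,b_m^{m-1}$, the $m$-th task and $\eps_m$. Call the new fields $b_1^m,\dots,b_m^m$ and put $w_m=w_{m-1}u$. Finally define
\[w_\infty=\inf_mw_m,\qquad w=w_\infty W.\]
By Lemma \ref{size}, the regions used at stage $m$ meet a fixed ball in measure $O(\eps_m)$. So almost every point lies in only finitely many regions, and $w$ is a weight.

\section{The tangent distribution is the prescribed one}

We first show that a slit controls the normal component of a vector field.

\begin{lemma}\label{flux}
For every $(s,\eps)$-slit in $B=B(x_0,r)$ with normal $\omega$, every $b\in\cN$ and every $v\in\R^n$,
\[|v\cdot\omega|\le C\Bigl(\eps|v|+\fint_B|b-v|+r\,\frac{|\dv b|(B)}{|B|}+\frac1{|B|}\int_S|b|\,u^{1-s'}\Bigr).\]
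\end{lemma}

\begin{proof}
Work in the coordinates $y$. Fix a smooth $\chi\ge0$, supported in $\{|y|<a\}$, with $\int\chi(y',0)\dd y'=1$. Let $\Theta$ be the Lipschitz function with $\Theta(-t)=0$ and
\begin{equation}\label{Theta}
\Theta'(\lambda)=\one_{(-t,t)}(\lambda)\,\Phi_\tau(\lambda/t)^{1-s'}.
\end{equation}
By \eqref{tuning} it increases from $0$ to $1$. On the support of $\chi$ we have $d=|G|$, so $\Theta'(G)=\one_Su^{1-s'}$. Testing $\dv b$ against the Lipschitz function $\chi\,\Theta(G)$ gives
\[\Bigl|\int\Theta(G)\,\nabla\chi\cdot b\dd y\Bigr|\le Cr^{1-n}|\dv b|(B)+Cr^{-n}\int_S|b|\,u^{1-s'}\dd x.\]
Replacing $b$ by $v$ on the left costs at most $C\fint_B|b-v|$. In the unit ball, $\Theta(G)=\one_{\{y_n>0\}}$ where $|y_n|>3\eps$. The lemma follows because $\int_{\{y_n>0\}}\nabla\chi\dd y=-e_n$.
\end{proof}

\begin{proposition}\label{equal}
We have $T_s(w)=V_s$ for every $s\in D$.
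\end{proposition}

\begin{proof}
\textbf{Step 1.} $T_s(w)\subset V_s$.

Let $b\in\cN_s(w)$, so that $E=|b|^{s'}w^{1-s'}$ is integrable. Fix a listed task $(s,A,\omega)$. By (i) and the Borel--Cantelli lemma, for almost every $x\in A$ and every sufficiently late stage $m$ devoted to this task, there is a ball $B=B(x_0,r)$ of that stage with $x\in3B$. We may assume that $x$ is a Lebesgue point of $b$ and $E$, and that $|\dv b|$ has finite upper $n$-dimensional density at $x$.

Apply Lemma \ref{flux} with $v=b(x)$ and let $m\to\infty$. Since $B\subset B(x,4r)$, the first three terms tend to zero. By H\"older's inequality and $w\le uW$,
\[\frac1{|B|}\int_S|b|\,u^{1-s'}\le\Bigl(\frac1{|B|}\int_SE\Bigr)^{1/s'}\Bigl(\frac1{|B|}\int_SWu^{1-s'}\Bigr)^{1/s}.\]
The second factor is bounded by (ii). The first tends to zero, because $|S|/|B|\to0$ and $x$ is a Lebesgue point of $E$. As $\omega(x_0)\to\omega(x)$, we get $b(x)\cdot\omega(x)=0$. By the choice of tasks, $b$ is a section of $V_s$.

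\textbf{Step 2.} $V_s\subset T_s(w)$.

Let $p_j=s$ and $m\ge j$. Split $\R^n$ into the set $S$ of stage $m$ and its complement. Properties (iii) and (iv) give
\[\|b_j^m\|_{s,w_mW}\le\|b_j^{m-1}\|_{s,w_{m-1}W}+2\kappa_m^{-1/s}\eps_m,\]
and the last terms are summable by \eqref{epsm}. By (iii), $b_j^m$ converges in $\|\cdot\|_{s,W}$, hence in $L^1_{\mathrm{loc}}$, to a field $b_j^\infty$ whose divergence is a finite measure. Fatou's lemma gives $\|b_j^\infty\|_{s,w}<\infty$. So smooth cut-offs of $b_j^\infty$ lie in $\cN_s(w)$, and $b_j^\infty$ is a section of $T_s(w)$.

Moreover $\|b_j^\infty-b_j\|_{s,W}\le2^{1-j}$. Each of the chosen fields spanning $V_s$ occurs as $b_j$ for arbitrarily large $j$. It is therefore a limit of sections of $T_s(w)$, and so is itself a section.
\end{proof}

\section{The weight is doubling, and is $A_p$ above the critical exponent}\label{sec:Ap}

We treat one slit first and then the product. In this section, constants in estimates involving an exponent $p>p_*$ may also depend on $p$.

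\begin{lemma}\label{single}
The weight of a slit is doubling, and is $A_p$ for each $p>p_*$, with constants independent of the slit.
\end{lemma}

\begin{proof}
Both conditions are stable under similarities and bi-Lipschitz changes of variable. So we may assume $G(y)=y_n$, and we may use cubes. Let $Q$ be a coordinate cube with side $\rho$ and centre $y_0$, and let $I=[d(y_0)-\rho,d(y_0)+\rho]$. We can split $Q$ into at most $2n$ pieces, on each of which $d$ has the form $\pm y_i$ minus a constant. Hence, for every Borel $F\ge0$,
\[\fint_QF(d)\le C\fint_IF.\]
With Lemma \ref{profile}, this proves the $A_p$ bound.

For $0<\lambda<\rho/4$ consider the map $y\mapsto y+\lambda(\operatorname{sgn}y_1,\dots,\operatorname{sgn}y_n)$. Off the coordinate hyperplanes it is injective, preserves measure, sends $\frac12Q$ into $Q$, and increases $d$ by exactly $\lambda$. So for the doubling weight $F=\Phi_\tau(\cdot/t)$,
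\[\int_QF(d)\ge\int_{\frac12Q}\fint_0^{\rho/4}F(d(y)+\lambda)\dd\lambda\dd y\ge C^{-1}|Q|\fint_IF.\]
Therefore $\fint_{2Q}u\le C\fint_{2I}F\le C\fint_IF\le C\fint_Qu$.
\end{proof}

\begin{proposition}\label{Ap}
The weight $w_\infty$ is doubling, and is $A_p$ for every $p>p_*$.
\end{proposition}

\begin{proof}
Let $(\sigma,\beta)$ be either $(1,1)$ or $(1-p',(p-p_*)/(p-1))$. Consider stage $m$. Lemma \ref{size} gives
\[\int_{B_l}|u_l^\sigma-1|\le C\eps_m^\beta|B_l|.\]
Let $B$ be any ball, with radius $\rho$. If $2B$ meets a region $S_l$ whose ball has radius at least $8\rho$, then $2B\subset B_l$ and $u=u_l$ on $2B$. Otherwise each $B_l$ whose region meets $2B$ is contained in $18B$, and so
\begin{equation}\label{average}
\fint_B|u^\sigma-1|\le C\eps_m^\beta.
\end{equation}
With this constant $C$, put $\delta_m(\sigma)=C\kappa_m^{-|\sigma|}\eps_m^\beta$. By \eqref{epsm}, $\delta_m(\sigma)\le C2^{-m\beta}$ once $m\beta\ge|\sigma|$, so these numbers are summable. Fix $c_0$ so small that $\delta_m(1)\le1/2$ for all $m$.

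Suppose $\rho\le R_m$. Then $w_{m-1}$ is constant on $2B$ up to a factor $2$. Using either Lemma \ref{single}, or \eqref{average} and $u\le1$, we see that the doubling ratio and the $A_p$ product of $w_m$ on $B$ are at most $C$.

Suppose $\rho>R_m$. Then \eqref{average} holds, and it implies
\[\int_Bw_m\ge(1-\delta_m(1))\int_Bw_{m-1},\qquad\int_Bw_m^{1-p'}\le(1+\delta_m(1-p'))\int_Bw_{m-1}^{1-p'}.\]

Since $w_m\le w_{m-1}$, the doubling constant $K_m$ and the $A_p$ constant $L_m$ of $w_m$ satisfy
\[K_m\le\max\Bigl\{C,\frac{K_{m-1}}{1-\delta_m(1)}\Bigr\},\qquad L_m\le\max\bigl\{C,(1+\delta_m(1-p'))^{p-1}L_{m-1}\bigr\}.\]
Both sequences are therefore bounded. We pass to the limit by dominated and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{tangent} we must show $T_p(w)=V_p$ for all $p$. If $p>p_*$ then $w^{1-p'}\le w_\infty^{1-p'}$ is locally integrable, so $T_p(w)=\R^n=V_p$. If $p\in D$ we use Proposition \ref{equal}.

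Any other $p$ is less than $p_*$ and is a point of continuity of \eqref{dimension}. For rationals $s_1<p<s_2$ in $D$, both $T_p(w)$ and $V_p$ lie between $V_{s_1}$ and $V_{s_2}$. The set where $V_{s_1}\neq V_{s_2}$ shrinks to a null set as $s_1,s_2\to p$, so $T_p(w)=V_p$.

Under the additional hypothesis we have $W=1$. Then $w=w_\infty\le1$, and Proposition \ref{Ap} applies.
\end{proof}

\section{Moving vector fields away from the slits}\label{sec:step}

We now prove Proposition \ref{step}. Order the fields so that $p_1\le\dots\le p_k$, and write
\[J=\{j\colon p_j\le s\},\qquad E_j=|b_j|^{p_j'}W^{1-p_j'}\in L^1(\R^n).\]
The sum $\sum|B_l|$ will always be bounded by the measure of the $1$-neighbourhood of $A$.

\begin{proof}[Proof of Proposition \ref{step} in case \textup{(A)}]
Write $b_j=\chi_j\nabla^\perp H_j$. We delete thin periodic families of level sets of the functions $H_j$, using very different periods. The deleted sets then overlap near the points of $A$.

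By Egorov's theorem there are a compact set $A'\subset A$ with $|A\setminus A'|<\eps$ and a number $M\ge1$ with the following properties. As $r\to0$, $\fint_{B(x,r)}|F-F(x)|\to0$ uniformly in $x\in A'$, when $F$ is $W$, $E_j$ or $\nabla H_j$ (extended by zero). On $A'$ we have $E_j\le M$. If $x\in A'$, $j\in J$ and $b_j(x)\ne0$, then
\[\nabla H_j(x)=c_j(x)\omega(x),\qquad1/M\le|c_j(x)|\le M.\]
The last property uses $b_j\perp\omega$ and $n=2$.

Fix a small $\delta>0$, then a small $\lambda\le\eps\delta/(3M^2)$, and let $t=\delta\lambda^k/(2M)$. The radius $r$ is chosen last. For $j\in J$ let $\ell_j=\lambda^jr$ and
\[Z_j=\{z\in\R\colon\dist(z,z_j+\ell_j\mathbb Z)<\delta\ell_j\},\qquad\tilde b_j=(1-\one_{Z_j}(H_j))\,b_j.\]
Then $\tilde b_j=\chi_j\nabla^\perp(\varphi_j\circ H_j)$ with $\varphi_j'=1-\one_{Z_j}$. So $\tilde b_j$ has level $p_j$, and $\dv\tilde b_j=(1-\one_{Z_j}(H_j))\dv b_j$, where $\dv b_j=\nabla\chi_j\cdot\nabla^\perp H_j\in L^1$. By averaging we can choose $z_j\in[0,\ell_j]$ so that
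\[\int\one_{Z_j}(H_j)\,(E_j+|\dv b_j|)\le2\delta\int(E_j+|\dv b_j|).\]
This gives (iii) if $\delta$ is small. For $j\notin J$ let $\tilde b_j=b_j$.

Let $\{x_l\}$ be a maximal $2r$-separated subset of $A'$ and $B_l=B(x_l,r)$. Then (i) holds. Fix $B=B_l$. If $j\in J$ and $b_j(x_l)\neq0$, the Poincar\'e inequality gives an affine function $L_j=m_j+c_j(x_l)ry_n$ with
\begin{equation}\label{affine}
\fint_B|H_j-L_j|=o(r),
\end{equation}
uniformly in $l$.

We choose intervals $(-\eps,\eps)=I_0\supset I_1\supset\dots\supset I_k$ with $|I_j|=\delta\lambda^j/M$ for $j\ge1$. If $L_j$ is defined, the values of $y_n$ at which $L_j\in z_j+\ell_j\mathbb Z$ form a progression with step at most $M\lambda^j\le|I_{j-1}|/3$. We centre $I_j$ at such a value in the middle third of $I_{j-1}$. Then
\begin{equation}\label{nested}
\dist(L_j,z_j+\ell_j\mathbb Z)\le\delta\ell_j/2\quad\text{for }y_n\in I_j.
\end{equation}
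For other $j$ the choice of $I_j$ is arbitrary. Take the slit of thickness $t$ with $G=y_n-c$, where $c$ is the centre of $I_k$. Its region lies in $\{y_n\in I_k\}$. Its weight has a positive lower bound independent of $r$ and $l$.

Lemma \ref{size} and the choice of $A'$ now give (ii) for small $r$. For $j\notin J$ they give
\[\int_{S_l}E_ju_l^{1-p_j'}\le\bigl(CMt^{(p_j-s)/(p_j-1)}+o(1)\bigr)|B|.\]
If $j\in J$ and $b_j(x_l)=0$, then $\int_BE_j=o(|B|)$. If $j\in J$ and $b_j(x_l)\ne0$, then by \eqref{nested} the field $\tilde b_j$ vanishes on $S_l$ except where $|H_j-L_j|\ge\delta\ell_j/2$. By \eqref{affine} this exceptional set has measure $o(|B|)$. By the choice of $A'$, the integral of $E_j$ over it is also $o(|B|)$. Summing over $l$ gives (iv), provided $\lambda$ and then $r$ are small enough.
\end{proof}

In the other two cases we work in one ball at a time. By Vitali's covering theorem it suffices to prove the following at all points $x_0\in A$ outside a set of measure less than $\eps/2$.

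\smallskip
\noindent\textbf{Local claim.} \emph{For every $\delta>0$ there are arbitrarily small balls $B=B(x_0,r)$, an $(s,\eps)$-slit in $B$ with normal $\omega(x_0)$ satisfying \textup{(ii)}, and fields $\tilde b_j$ of level $p_j$, such that $\tilde b_j-b_j$ has compact support in $B$ and}
\begin{equation}\label{local}
\|\tilde b_j-b_j\|_{p_j,W}^{p_j'}+\|\dv(\tilde b_j-b_j)\|+\|\one_S\tilde b_j\|_{p_j,uW}^{p_j'}\le\delta|B|.
\end{equation}

Indeed, we take $\delta$ small and add up the modifications made in finitely many disjoint balls. Below, $\theta\colon\R\to[0,1]$ is a fixed smooth function, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$.

\begin{proof}[Proof of Proposition \ref{step} in case \textup{(B)}]
Here $W=1$, so (ii) follows from Lemma \ref{size}. We will take $t=r^2$. For $j\notin J$ let $\tilde b_j=b_j$. As $b_j$ is bounded, Lemma \ref{size} gives \eqref{local} for small $r$.

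A $BV$ field is differentiable in the $L^1$ sense almost everywhere, and its differential vanishes almost everywhere on its zero set \cite[Theorem 3.83, Proposition 3.73]{AFP00}. So for almost every $x_0\in A$ and all $j\in J$ we have, in the coordinates $y$,
\begin{equation}\label{expand}
b_j=v_j+rM_jy+o(r)\ \text{ in }L^1(\{|y|<1\}),\qquad v_j\cdot e_n=0,
\end{equation}
with $M_j=0$ if $v_j=0$. By differentiation of measures we may also assume that
\begin{equation}\label{divsmall}
|\dv b_j|(F)\le K|F|+o(r^n)\quad\text{uniformly over Borel sets }F\subset B.
\end{equation}
Fix $0<\eta<\eps$. Constants $K$ may depend on $x_0$ and the fields, but not on $\eta$ or $r$. The terms $o(\cdot)$ and $O(\cdot)$ refer to $r\to0$ and may depend on $\eta$. Gradients are taken in $y$ and divergences in $x$. Write $|y'|_\infty$ for the maximum norm, and put
\[D_j=v_j\cdot\nabla,\qquad U=\{|y'|_\infty<3a,\ |y_n|<\eta\}.\]

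\textbf{Step 1.} We find a function $G_0=y_n-rP(y')$, where $P$ is a fixed polynomial with $P(0)=0$, and fields $\hat b_j$ of level $p_j$, $j\in J$, with the following properties. The difference $\hat b_j-b_j$ is bounded by $K$ for small $r$, it has compact support in $B\cap\{|y_n|<2\eta\}$, and
\begin{equation}\label{hat}
\|\dv(\hat b_j-b_j)\|\le(K\eta+o(1))r^n,\qquad\int_U|\hat b_j\cdot\nabla G_0|\dd y\le K\eta^2r+o(r).
\end{equation}

If $v_j=0$ we can take $\hat b_j=b_j$, by \eqref{expand}. If this happens for all $j\in J$, let $P=0$. Otherwise let $i$ be the least index in $J$ with $v_i\ne0$. Choose $P$ so that $D_iP=e_n\cdot M_i(y',0)$. Then
\begin{equation}\label{first}
b_i\cdot\nabla G_0=ry_n\,(e_n\cdot M_ie_n)+o(r)\quad\text{in }L^1,
\end{equation}
so we can take $\hat b_i=b_i$.

For the remaining $j\in J$ we have $j>i$, and we use $b_i$ to divert $b_j$ around $U$. Let $\chi(y')$ be smooth, equal to $1$ for $|y'|_\infty\le3a$ and supported in $\{|y'|_\infty<4a\}$. Define
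\begin{gather*}
\varphi=\chi(y')\,\theta(y_n/\eta)\,\frac{(v_i\cdot y)^2}{2|v_i|^4},\qquad\psi=D_i\varphi,\qquad Z=M_jv_i-M_iv_j,\\
g=(v_i+rM_iy)\cdot\nabla\psi,\qquad h=(v_j+rM_jy)\cdot\nabla\psi-rZ\cdot\nabla\varphi,\\
\hat b_j=(1-g)\,b_j+h\,b_i.
\end{gather*}
Since $p_i\le p_j$, the field $\hat b_j$ has level $p_j$. The operators $D_i$ and $D_j$ do not act on $y_n$, so $|g|+|h|\le K+O(r)$. We have
\begin{equation}\label{divhat}
\dv(\hat b_j-b_j)=-g\dv b_j+h\dv b_i-r^{-1}(b_j\cdot\nabla g-b_i\cdot\nabla h).
\end{equation}
Insert \eqref{expand} in the last bracket. The term of order zero in $r$ is $D_jD_i\psi-D_iD_j\psi=0$. The coefficient of $r$ is
\begin{multline*}
M_jy\cdot\nabla D_i\psi+D_j(M_iy\cdot\nabla\psi)-M_iy\cdot\nabla D_j\psi-D_i(M_jy\cdot\nabla\psi)+Z\cdot\nabla D_i\varphi\\
=(M_iv_j-M_jv_i+Z)\cdot\nabla\psi=0.
\end{multline*}
So the bracket is $o(r)$ in $L^1$. Now \eqref{divhat} and \eqref{divsmall} give the first estimate in \eqref{hat}.

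On $U$ we have $D_i\psi=1$, so $1-g=O(r)$. Also $b_j\cdot\nabla G_0=O(r)$ in $L^1$. Together with \eqref{first}, this gives the second estimate.

\textbf{Step 2.} We cut the fields off along a level set of $G_0$.

For $|c|<\eta/2$ let $G=G_0-c$. For small $r$ this defines an $(s,\eps)$-slit of thickness $t=r^2$. Let $\chi_1(y')$ be smooth with values in $[0,1]$, equal to $1$ for $|y'|_\infty\le2a$ and supported in $\{|y'|_\infty<3a\}$. Put
\[\zeta=\chi_1(y')\,\theta(G/t),\qquad\tilde b_j=(1-\zeta)\,\hat b_j\quad(j\in J).\]
Then $\tilde b_j=0$ on $S$, and $\zeta$ is supported in $U$ for small $r$. The mean of $t^{-1}|\theta'(G/t)|$ over $c$ is at most $C/\eta$ at every point. So by \eqref{hat} we can choose $c$ with
\[\sum_{j\in J}\int|\hat b_j\cdot\nabla\zeta|\dd y\le Kt+\frac C\eta\sum_{j\in J}\int_U|\hat b_j\cdot\nabla G_0|\dd y\le K\eta r+o(r).\]
Using \eqref{divsmall} and \eqref{hat} again,
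\[\|\dv(\zeta\hat b_j)\|\le|\dv\hat b_j|(U)+r^{n-1}\int|\hat b_j\cdot\nabla\zeta|\dd y\le(K\eta+o(1))r^n.\]
Finally, $\tilde b_j-b_j$ is bounded by $K$ and supported in a set of measure at most $C\eta r^n$. Choosing $\eta$ and then $r$ small proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step} in case \textup{(C)}]
If $s<p_*$ then $b_j=0$ for $j\in J$. No field needs modifying, and the argument for case (A) applies in any dimension, with $G=y_n$ and no stream functions. So assume $s=p_*<\infty$. Then every $j$ lies in $J$.

Alberti's theorem \cite{Alb91} says that a Borel vector field on an open set of finite measure agrees with the gradient of a $C^1$ function outside a set of arbitrarily small measure. So there are a $C^1$ function $F$ defined near $A$ and a compact set $A'\subset A$, with $|A\setminus A'|<\eps/2$, such that $\nabla F=\omega$ on $A'$. In particular $b_j\cdot\nabla F=0$ almost everywhere on $A'$. In this proof gradients are taken in $x$.

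Let $x_0\in A'$ be a Lebesgue point of $W$ at which $\int_{B\setminus A'}E_j=o(|B|)$ for all $j$. Almost every point of $A'$ qualifies. For small $r$, each $|c|<\eps$ and $t\le\eps$ give an $(s,\eps)$-slit with
\[G=G_0-c,\qquad G_0=(F-F(x_0))/r.\]
Write $\langle\cdot\rangle$ for the mean over $c\in(-\eps,\eps)$. Since $d\ge|G|$, Lemma \ref{profile}(3) gives $\one_Su^{1-s'}\le\Theta'(G)$, with $\Theta$ as in \eqref{Theta}. Therefore
\[\langle\one_Su^{1-s'}\rangle\le(2\eps)^{-1}\one_{B\cap\{|G_0|<2\eps\}}.\]
The set on the right has measure at most $C\eps|B|$. So we can fix $r$ so small that, for all $t$,
\begin{equation}\label{means}
\Bigl\langle\int_SWu^{1-s'}\Bigr\rangle\le CW(x_0)|B|,\qquad\Bigl\langle\sum_j\int_{S\setminus A'}E_ju^{1-s'}\Bigr\rangle\le\frac\delta6|B|.
\end{equation}

Take $\chi\in C_c^\infty(B)$ with values in $[0,1]$, equal to $1$ on the compact set $A'\cap\overline{\frac12B}$. Put $\zeta=\chi\,\theta(G/t)$ and $\tilde b_j=(1-\zeta)b_j$. Then $\tilde b_j=0$ on $S\cap A'$. Pointwise, $\langle\theta(G/t)\rangle\le2t/\eps$ and $\langle t^{-1}|\theta'(G/t)|\rangle\le C/\eps$. Hence
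\begin{multline*}
\Bigl\langle\int\zeta E_j+\|\dv(\zeta b_j)\|\Bigr\rangle\\
\le\frac{2t}\eps\Bigl(\int E_j+\|\dv b_j\|+\int|b_j||\nabla\chi|\Bigr)+\frac C{\eps r}\int\chi\,|b_j\cdot\nabla F|.
\end{multline*}
The last term tends to zero as the support of $\chi$ shrinks to $A'\cap\overline{\frac12B}$. Choose $\chi$, and then $t$, so that the sum over $j$ of the right hand sides is at most $\delta|B|/6$.

All non zero fields $b_j$ have level $s$. So by \eqref{means}, the sum over $j$ of the left hand sides of \eqref{local} has mean at most $\delta|B|/3$. Chebyshev's inequality gives a value of $c$ for which both \eqref{local} and (ii) hold.
\end{proof}

\section{Description of the weak gradient for an arbitrary weight}\label{sec:char}

It remains to prove Proposition \ref{tangent}. We use Fuglede's lemma \cite{HKST15}: if Borel functions $g_k$ tend to zero in $L^p_{\mathrm{loc}}(\mu)$ then, along a subsequence, $\int_\gamma|g_k|\to0$ for $p$-almost every $\gamma$.

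\begin{proof}[Proof of Proposition \ref{tangent}]
Write $T=T_p(w)$.

\textbf{Step 1.} $p$-almost every curve is tangent to $T$.

Let $\xi$ be a bounded Borel section of $T^\perp$ with compact support. Consider a continuous linear functional on $C_0(\R^n)\times L^p(\mu;\R^n)$ which vanishes on all pairs $(\varphi,\nabla\varphi)$ with $\varphi\in C_c^\infty$. It is given by a finite measure $\nu$ and a field $b$, integrated against Lebesgue measure, with $\|b\|_{p,w}<\infty$ and $\dv b=\nu$. Smooth cut-offs of $b$ lie in $\cN_p(w)$, so $b\cdot\xi=0$ almost everywhere.

By the Hahn--Banach theorem there are smooth $\varphi_k$, tending to zero uniformly, with $\nabla\varphi_k\to\xi$ in $L^p(\mu)$. By Fuglede's lemma, for $p$-almost every $\gamma$ the integral of $\xi(\gamma)\cdot\dot\gamma$ over every interval vanishes. Applying this to the fields $\xi=\one_{B(0,k)}\pi_{T^\perp}e_i$ proves the claim.

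\textbf{Step 2.} $|\pi_T\nabla f|$ is the least $p$-upper gradient of $f$.

The gradients of mollifications of $f$ converge to $\nabla f$ in $L^p_{\mathrm{loc}}(\mu)$. So Fuglede's lemma gives $(f\circ\gamma)'=\nabla f(\gamma)\cdot\dot\gamma$ almost everywhere, for $p$-almost every $\gamma$. By Step 1, $|\pi_T\nabla f|$ is a $p$-upper gradient.

Let $g$ be another one. For $p$-almost every $\gamma$, the function $g$ is integrable along $\gamma$ and the upper gradient inequality holds on all subcurves. Hence
\begin{equation}\label{along}
|\nabla f(\gamma)\cdot\dot\gamma|\le g(\gamma)|\dot\gamma|\quad\text{almost everywhere.}
\end{equation}
There is a non negative $\rho\in L^p(\mu)$ with $\int_\gamma\rho=\infty$ for every curve on which \eqref{along} fails. If $b\in\cN_p(w)$ then $\int\rho|b|<\infty$ by H\"older's inequality. So \eqref{along} holds for $\Pi$-almost every curve in the decomposition \eqref{smirnov} of $b$. Using \eqref{smirnov} once more, $|\nabla f\cdot b|\le g|b|$ almost everywhere. Letting $b$ range over rational linear combinations of a spanning family gives $|\pi_T\nabla f|\le g$ almost everywhere.
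\end{proof}

\begin{remark}\label{open}
For $n\ge3$ we have not decided whether every admissible family comes from a weight. By case \textup{(C)} each member of such a family is realized at its own exponent. By case \textup{(B)} an obstruction could only come from distributions which are not spanned by $BV$ fields. The missing ingredient is Proposition \ref{step} for general fields of level less than $s$: the argument in case \textup{(C)} leaves small holes in the slit, and the cost of passing through them is controlled only at levels at least $s$. The rest of the construction applies to any admissible family.
\end{remark}

\end{document}
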